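\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\K}{\mathfrak K}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\zt}{\mathbb Z_2}
\newcommand{\td}{\tilde d}
\newcommand{\ph}{\varphi}
\newcommand{\htns}{\mathbin{\hat\otimes}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\pr}{\operatorname{pr}}

\title[Miniversal Deformations of Infinity Algebras]
{A Short Construction of Miniversal Deformations of Infinity Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fialowski and Penkava proved that a codifferential in a complete
filtered $\zt$-graded Lie algebra of finite type has a miniversal
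deformation. We give a short proof. One holds certain coordinates of
the codifferential fixed, adds an indeterminate to each of the others,
and requires the self-bracket of the result to vanish. Miniversality
follows from one remark in linear algebra and one induction. No
Harrison cohomology, obstruction theory, Hodge decomposition or
Kuranishi map is needed.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns structures that are given by an odd element $d$ of a
graded Lie algebra $L$ with $[d,d]=0$. Associative and Lie algebras are
of this kind, and so are $A_\infty$ and $L_\infty$ algebras. A
miniversal deformation of $d$ is a single family which induces all
formal deformations up to equivalence, and which has no redundant
parameters to first order.

The use of graded Lie algebras in deformation theory goes back to
Gerstenhaber \cite{ger} and to Nijenhuis and Richardson \cite{nr}, and
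Stasheff \cite{sta} interpreted the bracket of Hochschild cochains as a
bracket of coderivations. Schlessinger \cite{sch} gave a general
existence criterion for miniversal deformations with finite dimensional
tangent space. For Lie algebras, Fialowski and Fuchs \cite{ff} built the
base by successive extensions, controlled by Harrison cohomology and an
obstruction map. Fialowski and Penkava \cite[Theorem 7.1]{fp} carried
that construction over to any complete filtered $\zt$-graded Lie algebra
of finite type. Here the cohomology may be infinite dimensional and the
parameters may be odd. Their sequel \cite{fp2} gives a recursion suited
to computation, and refers to \cite{fp} for miniversality.

A second approach descends from Kuranishi \cite{kur}; see
\cite{nr,gm,man,hue}. One splits $L$ into coboundaries, cohomology and a
complement, and solves a nonlinear equation for the complementary part
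of the deformation. One then uses the Jacobi identity to reduce the
remaining equations to equations in cohomology. Finally, one moves an
arbitrary deformation into a slice transverse to the coboundaries.
Goldman and Millson \cite{gm} treat the solutions of the Maurer-Cartan
equation in such a slice as a pro-representable functor. The work
closest to ours is that of Carles and Petit \cite{cp1,cp2}, on finite
dimensional Lie algebras over an algebraically closed field of
characteristic zero. They fix an ``admissible'' set of structure
constants and show that the resulting slice is versal, using a Hodge
decomposition and the formal inverse function theorem in finitely many
variables.

Our purpose is to prove the theorem of Fialowski and Penkava by keeping
only the last of Kuranishi's steps. The idea of fixing coordinates is
the one used by Carles and Petit, and the induction that fixes them is a
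standard successive approximation. What we add is the observation that,
in the generality of \cite{fp}, nothing else is required. Each row of
the matrix of $[d,\cdot\,]$ has only finitely many nonzero entries, so
ordinary linear algebra applies to the rows. Choosing a basis among them
takes the place of the continuous splittings, the closed image lemma of
\cite{fp}, and the inverse function theorem. The Maurer-Cartan equation
is never solved. Its coordinates are polynomials, and we take them as
the relations of the base.

Section 2 contains the definitions. The proof consists of
Lemmas~\ref{rows} and~\ref{normal} and the two paragraphs preceding
Theorem~\ref{main}, and it quotes no result from the works above.
Afterwards we recover the usual presentation of the base in terms of
cohomology.

\section{Infinity Algebras and Their Deformations}

Let $\K$ be a field. Its characteristic is assumed different from $2$,
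as the Maurer-Cartan formula $D\delta=-\frac12[\delta,\delta]$ of
\cite{fp} requires. All spaces, subspaces and ideals are $\zt$-graded,
and commutativity is meant in the graded sense.

A Lie algebra $L$ is \emph{complete filtered of finite type} if it has
subspaces $L=L^0\supseteq L^1\supseteq\cdots$ of finite codimension such
that $L=\varprojlim L/L^n$ and the bracket is continuous. Then
\begin{equation}\label{cont}
\text{for every $n$ there is an $r$ with }[L^r,L]\subseteq L^n.
\end{equation}
Indeed, $[L^s,L^s]\subseteq L^n$ for some $s$, and $L$ is spanned modulo
$L^s$ by finitely many elements, the bracket with each of which is
continuous. A \emph{codifferential} is an odd $d\in L$ with $[d,d]=0$.
The operator $D=[d,\cdot\,]$ has square zero, and $H(L)$ denotes its
homology.

The main examples come from a finite dimensional space $W$. The
coderivations of the reduced tensor coalgebra $T(W)$ form the Lie
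algebra $L=\prod_{n\ge1}L_n$, where $L_n=\Hom(T^nW,W)$, and its
codifferentials are the $A_\infty$ structures. Using the symmetric
coalgebra $S(W)$ instead gives the $L_\infty$ structures. In that case
one works in characteristic zero, which is needed already to identify
$\Hom(S(W),W)$ with the space of all coderivations.

A \emph{formal algebra} is a commutative algebra $\A=\K\oplus\m$ with
ideals $\m=\m_1\supseteq\m_2\supseteq\cdots$ such that
$\m_j\m_k\subseteq\m_{j+k}$ and $\A=\varprojlim\A/\m_k$. Morphisms are
the even continuous homomorphisms of augmented algebras. Every complete
local algebra in the sense of \cite{fp} is formal, with $\m_k=\m^k$. The
extra freedom in the filtration is needed, there as well as here, when
there are infinitely many parameters. A power series ring in infinitely
many variables is complete for the closures of the powers of its maximal
ideal, but not for the powers themselves \cite[Tag 05JA]{stacks}. We
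call $\A$ \emph{infinitesimal} if $\m_2=0$.

For a vector space $N$, put $L\htns N=\varprojlim\,(L/L^n)\otimes N$. If
$\A$ is a commutative algebra, then by \eqref{cont} the bracket extends
to $L\htns\A$ with the usual rule of signs. A congruence modulo $\m_k$
will mean a congruence modulo $L\htns\m_k$. A \emph{deformation} of $d$
with formal base $\A$ is an element $\td=d+\delta$, where
$\delta\in L\htns\m$ is odd and $[\td,\td]=0$. A morphism
$f:\A\to\A'$, applied to the coefficients, turns it into a deformation
$f_*\td$ with base $\A'$.

Two deformations with the same base are \emph{equivalent} if one is
carried to the other by an admissible automorphism of the Lie algebra
$L\htns\A$. As in \cite{fp}, which automorphisms are admissible depends
on the structure being deformed. They form a group of maps $g_\lambda$,
indexed by the even elements $\lambda\in L\htns\m$, as follows.

\begin{enumerate}
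\item[(a)] For an arbitrary $L$ in characteristic zero, one takes the
gauge transformations $g_\lambda=\exp(-\ad\lambda)$.
\item[(b)] For infinity algebras, one takes
$g_\lambda(\ph)=F_\lambda^{-1}\ph F_\lambda$, where $F_\lambda$ runs
through the coalgebra automorphisms of $T(W)\otimes\A$ or
$S(W)\otimes\A$ that reduce to the identity modulo $\m$. Here
$F_\lambda$ is the one whose projection to $W\otimes\A$ is
$\pr+\lambda$. It divides a word into blocks in all possible ways,
applies $\pr+\lambda$ to each block, and adds the results with the usual
signs. The blocks are consecutive for $T(W)$, and form an unordered set
partition for $S(W)$.
\end{enumerate}

We shall use only that the $g_\lambda$ are even automorphisms, that
$g_0=\id$, and that for even $\lambda\in L\htns\m$ and even
$\nu\in L\htns\m_k$, with $k\ge1$,
\begin{equation}\label{gauge}
g_{\lambda+\nu}(\ph)\equiv g_\lambda(\ph)+[\ph,\nu]\pmod{\m_{k+1}}.
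\end{equation}
To check \eqref{gauge}, note that a term of degree at least two in
$\lambda$ is unchanged modulo $\m_{k+1}$ when $\lambda$ is replaced by
$\lambda+\nu$. This settles (a). In case (b), the part of $F_\lambda$
linear in $\lambda$ is the coderivation $\lambda$, so modulo $\m_{k+1}$
we have $F_{\lambda+\nu}\equiv F_\lambda+\nu\equiv F_\lambda(\id+\nu)$.
Hence
\[
g_{\lambda+\nu}(\ph)\equiv(\id-\nu)\,g_\lambda(\ph)\,(\id+\nu)
\equiv g_\lambda(\ph)+\ph\nu-\nu\ph .
\]
The proof below applies equally to any other notion of equivalence with
these properties. It does not use characteristic zero.

A deformation $\td$ with base $\A$ is \emph{miniversal} if, for every
deformation $\td'$ with formal base $\A'$, there is a morphism
$f:\A\to\A'$ such that $f_*\td$ is equivalent to $\td'$, and if this $f$
is unique whenever $\A'$ is infinitesimal.

\section{Coordinates on a Filtered Space}

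By lifting homogeneous bases of the spaces $L^n/L^{n+1}$ in turn, we
obtain a finite or infinite sequence $e_1,e_2,\dots$ in $L$. The
elements of $L\htns N$ are exactly the formal sums
$\ph=\sum e_i\otimes\ph^i$ with arbitrary \emph{coordinates}
$\ph^i\in N$. Each $L^r$ contains all but finitely many of the $e_i$. So
by \eqref{cont}, a given $e_i$ occurs in only finitely many of the
brackets $[e_a,e_b]$, and in only finitely many of the $De_a$. In
particular, each coordinate of a bracket is a polynomial in the
coordinates of its arguments.

Let $E$ be the continuous dual of $L$. It consists of the finite linear
combinations of the coordinate functions $x^i$. We identify
$\ph\in L\htns N$ with the linear map $E\to N$ sending $x^i$ to $\ph^i$.
This gives $L\htns N=\Hom(E,N)$, with no continuity condition on the
right. Define $\partial:E\to E$ by $\partial x=x\circ D$, so that
$\partial x^i$ is the $i$-th row of the matrix of $D$. Then
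$D\ph=\ph\circ\partial$.

The rows span $\partial E$, so we may \emph{choose a set $J$ of indices
such that the rows $\partial x^j$, $j\in J$, form a basis of
$\partial E$.} For example, take those rows that are not linear
combinations of earlier ones.

\begin{lma}\label{rows}
Let $N$ be a vector space, and for each $j\in J$ let $a^j\in N$ have
parity opposite to that of $e_j$. Then there is an even
$\nu\in L\htns N$ with $(D\nu)^j=a^j$ for all $j\in J$, and $D\nu$ is
uniquely determined.
\end{lma}

\begin{proof}
The condition reads $\nu(\partial x^j)=a^j$. The $\partial x^j$ are
linearly independent and have the same parities as the $a^j$, so some
even linear map $\nu:E\to N$ satisfies it. They span $\partial E$, so
the condition determines $\nu\circ\partial=D\nu$.
\end{proof}

\section{Normalized Deformations}

Let us call a deformation $d+\delta$ \emph{normalized} if $\delta^j=0$
for all $j\in J$.

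\begin{lma}\label{normal}
Every deformation with a formal base is equivalent to a normalized one.
If the base is infinitesimal, it is equivalent to only one.
\end{lma}

\begin{proof}
Let $\td=d+\delta$ be the deformation. We construct even elements
$\lambda_k\in L\htns\m$ such that
\[
a_k^j:=\bigl(g_{\lambda_k}(\td)-d\bigr)^j\in\m_k
\qquad\text{for all }j\in J,
\]
starting with $\lambda_1=0$. Given $\lambda_k$, Lemma~\ref{rows} with
$N=\m_k$ provides an even $\nu_k\in L\htns\m_k$ with
$(D\nu_k)^j=-a_k^j$. Put $\lambda_{k+1}=\lambda_k+\nu_k$. Since
$[\delta,\nu_k]\in L\htns\m_{k+1}$, formula \eqref{gauge} gives
\[
g_{\lambda_{k+1}}(\td)\equiv g_{\lambda_k}(\td)+D\nu_k\pmod{\m_{k+1}},
\]
so $a_{k+1}^j\in\m_{k+1}$. The sum $\lambda=\sum\nu_k$ converges in each
coordinate, and $\lambda\equiv\lambda_k$ modulo $\m_k$. By
\eqref{gauge} again, $g_\lambda(\td)\equiv g_{\lambda_k}(\td)$ modulo
$\m_k$. Thus for $j\in J$ the $j$-th coordinate of $g_\lambda(\td)-d$
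lies in $\bigcap\m_k=0$, and $g_\lambda(\td)$ is normalized.

If $\m_2=0$, then \eqref{gauge} with $\lambda=0$ and $k=1$ reads
$g_\nu(\td)=\td+D\nu$. This is normalized exactly when
$(D\nu)^j=-\delta^j$ for $j\in J$, which determines $D\nu$ by
Lemma~\ref{rows}.
\end{proof}

\section{Construction of the Miniversal Deformation}

Let $P$ be the free commutative algebra on variables $t^i$, $i\notin J$,
where $t^i$ has parity opposite to that of $e_i$. Let $\p$ be the ideal
generated by these variables. In $L\htns P$, put
\[
\tau=\sum_{i\notin J}e_i\otimes t^i,\qquad
q=\tfrac12[d+\tau,d+\tau]=D\tau+\tfrac12[\tau,\tau].
\]
The coordinates $q^i$ of $q$ are polynomials of degree at most two
without constant term. Define
\begin{equation}\label{base}
\A=\varprojlim_k\,P\big/\bigl((q^1,q^2,\dots)+\p^k\bigr),
\qquad \td=d+\tau\in L\htns\A,
\end{equation}
and let $\m_k$ be the kernel of the projection of $\A$ onto the $k$-th
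term. Then $\A$ is a formal algebra in which the image of $P$ is dense.
Since the $q^i$ vanish in $\A$, the element $\td$ is a normalized
deformation.

For any morphism $f:\A\to\A'$ of formal algebras, $f_*\td$ is
normalized. It determines the elements $f(t^i)$, and therefore $f$.
Conversely, let $d+\delta$ be a normalized deformation with base $\A'$.
The substitution $t^i\mapsto\delta^i$ is a homomorphism $P\to\A'$ which
takes $\p^k$ into $\m'_k$. It takes $q^i$ to the $i$-th coordinate of
$\frac12[d+\delta,d+\delta]$, which is zero. It therefore induces a
morphism $f:\A\to\A'$, and $f_*\td=d+\delta$. So $f\mapsto f_*\td$ is a
bijection from the morphisms $\A\to\A'$ onto the normalized deformations
with base $\A'$. Under this bijection, the two assertions of
Lemma~\ref{normal} become the two conditions defining miniversality. We
have proved the theorem of Fialowski and Penkava, in the following
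explicit form.

\begin{thm}\label{main}
Every codifferential $d$ in a complete filtered $\zt$-graded Lie algebra
of finite type has a miniversal deformation. One such deformation is
given by \eqref{base}.
\end{thm}

This deformation is linear in its parameters, and its relations are at
most quadratic. The price is that some of the parameters may be
expressible in terms of the others. Eliminating them plays no part in
the proof, but it yields the description of the base that follows the
theorem in \cite{fp}. The argument is essentially Kuranishi's. Let
$\HH=(\Pi H(L))^*$ be the continuous dual of the parity reversion of
$H(L)$, and let $\K[[\HH]]$ be the completed free commutative algebra on
$\HH$.

\begin{cor}
The base $\A$ is isomorphic to $\K[[\HH]]/I$, where $I$ is a closed
ideal of series of order at least two. It is generated, as a closed
ideal, by a sequence of elements. If the characteristic is not $3$, one
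generator for each element of a basis of $\HH$ suffices.
\end{cor}

\begin{proof}
Let $U$ be the span of the $x^j$ with $j\in J$. Then
$E=U\oplus\ker\partial$, and we write $\ker\partial=\partial E\oplus Y$.
A continuous functional on the cocycles factors through a subspace of
some $L/L^n$, so it extends to an element $x\in E$. The cocycles form
the annihilator of $\partial E$, so $x$ is determined modulo
$\partial E$. It vanishes on the coboundaries exactly when
$\partial x=0$. Hence $Y\cong H(L)^*$.

Let $R=\varprojlim P/\p^k$, with its natural filtration $R_k$, and
regard $\tau$ and $q$ as linear maps $E\to R$. Then $\A$ is the quotient
of $R$ by the closed ideal generated by $q(E)$. The odd map $\tau$
induces a bijection $\ker\partial\to R_1/R_2$, and
$q(x)\equiv\tau(\partial x)$ modulo $R_2$. So $q(U)\oplus\tau(Y)$
projects isomorphically onto $R_1/R_2$. The induced morphism
$\K[[q(U)\oplus\tau(Y)]]\to R$ is an isomorphism on associated graded
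algebras, and hence an isomorphism. Dividing by the relations $q(U)$
leaves $\K[[\tau(Y)]]\cong\K[[\HH]]$. The remaining relations form the
space $q(\ker\partial)$, which lies in $R_2$ and has at most countable
dimension.

If the characteristic is not $3$, the Jacobi identity gives
$[d+\tau,q]=0$, that is, $q\circ\partial=-[\tau,q]$. Therefore
$q(E)\subseteq q(U\oplus Y)+R_1\,q(E)$. Iterating this inclusion shows
that $q(E)$ lies in the closed ideal generated by $q(U\oplus Y)$. Thus
the image of $q(Y)$ generates $I$ as a closed ideal.
\end{proof}

In particular, when $H(L)$ is finite dimensional, $\A$ is Noetherian and
$\m_k=\m^k$.

The construction also applies to finite dimensional Lie and associative
algebras deformed within their own class. There $d$ and $\delta$ are
required to have degree $2$, and $\lambda$ to have degree $1$. Choose
each $e_i$ in a single $L_n$, and keep only the variables $t^i$ with
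$e_i\in L_2$. Since $D$ raises degree by one, the elements $\nu_k$ in
Lemma~\ref{normal} can be taken in $L_1\otimes\m_k$, and the rest of the
proof is unchanged. For ordinary Lie algebras this gives back the slices
of Carles and Petit.

\end{document}
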